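\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmain}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\uc}{\mathbb{S}}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bd}{\operatorname{Bd}}

\begin{document}

\title{Root laminations from itineraries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Oversteegen and Timorin proved that a critical portrait of any degree $d>1$ has a unique root lamination. We give a short proof. A generating lamination is written down in one step, from the sets of angles with prescribed one-sided itineraries. Uniqueness holds because the associated equivalence relation is determined by the chords that cross no leaves, even after countably many angles are discarded.
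\end{abstract}

\maketitle

\section{Introduction}

A polynomial of degree $d>1$ with a connected, locally connected Julia set identifies the angles whose external rays land together. Following Thurston \cite{Thu}, one draws the convex hulls of the resulting classes in the unit disk. Their edges form a \emph{q-lamination}, invariant under $\si(t)=dt \bmod 1$. It is useful to label such an infinite object by a finite one. The usual label is a \emph{critical portrait}, a family of $d-1$ non-crossing chords that form no loops and are collapsed by $\si$.

Going back from the label to a lamination is delicate when a chord of the portrait has a periodic endpoint. Such a chord cannot be a leaf of a q-lamination, and it has to be surrounded by a periodic gap instead. This leads to the \emph{root laminations} of Blokh, Oversteegen and Timorin \cite{BOT}. Roughly, a root lamination collapses each component of the portrait without periodic points, and gives each cycle of the other components its own cycle of gaps (Definition \ref{d:root}). The main result of \cite{BOT} is as follows.

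\begin{thmain}
A critical portrait of degree $d>1$ has one and only one root lamination.
\end{thmain}

We give a new proof. The portrait cuts the disk into $d$ regions, so every angle has a left and a right itinerary. Take the edges of all sets of angles whose itineraries begin with a given finite or infinite word. Erase the pullbacks of the edges coming from components with a periodic point. What remains generates a root lamination (Theorem \ref{t:exist}). For uniqueness, we show that any two candidates are crossed by the same chords, apart from chords with an endpoint in a countable set (Theorem \ref{t:unique}).

\section{Previous work and notation}

The proof in \cite{BOT} first builds a preroot lamination out of webs of pullbacks. It treats portraits without periodic endpoints through the perfect and Siegel parts of laminations. It then tunes the hyperbolic gaps repeatedly until they fit the portrait, and obtains uniqueness from a tiling of these gaps and a reduction to the non-periodic case. We use none of these steps and no lemma of \cite{BOT}. We quote only three general facts about laminations from \cite{BMOV,Kiw02}, all of which are also used in \cite{BOT}. They are stated in Section \ref{s:lam}.

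Coding by itineraries is classical. It was used by Bielefeld, Fisher and Hubbard \cite{BFH}, and in degree two by Bandt and Keller \cite{BK}. Left and right itineraries appear in the work of Poirier \cite{Poi} and Kiwi \cite{Kiw05}, and Lemma \ref{l:periodic} is a version of \cite[Lemma 3.10]{Poi}. The closest precursor of our construction is Kiwi's lamination generated by a portrait with aperiodic kneading \cite{Kiw05}. Zeng \cite{Zen} showed, for polynomials with locally connected Julia sets, that rays with equal itineraries land together unless Siegel disks intervene. The same alternative appears in the proof of Theorem \ref{t:unique}. The nested arcs of Section \ref{s:exist} are close in spirit to the tiles of \cite[Section 12]{BOT}.

We identify $\uc=\mathbb R/\mathbb Z$ with the unit circle. Finite sets count as countable. Two chords \emph{cross} if their endpoints alternate on $\uc$. The image of a chord $\ol{xy}$ is $\ol{\si(x)\si(y)}$, and a non-degenerate chord is \emph{critical} if its image is a point. The \emph{edges} of a closed set $F\subset\uc$, or of its convex hull, are the chords spanning the components of $\uc\setminus F$.

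A \emph{lamination} $\Mc$ is a closed family of pairwise non-crossing chords, called \emph{leaves}, that includes all points of $\uc$. Its \emph{gaps} are the closures of the components of the open disk minus the leaves. The \emph{vertices} of a gap are its points on $\uc$. A chord is \emph{compatible} with $\Mc$ if it crosses no leaf, that is, if it is a leaf or lies in a gap.

As in \cite{BMOV}, $\Mc$ is \emph{invariant} if the image of each leaf is a leaf, each leaf is the image of a leaf, and each leaf with a non-degenerate image is one of $d$ pairwise disjoint leaves with that image. An invariant lamination is \emph{proper} if, whenever one endpoint of a leaf is periodic, the other is periodic of the same period. We write $x\sim_\Mc y$ if a finite chain of leaves joins $x$ to $y$. For proper $\Mc$, the edges of the $\sim_\Mc$-classes and the points of $\uc$ form the q-lamination \emph{generated} by $\Mc$. A gap is \emph{hyperbolic} if it is periodic, has uncountably many vertices, and its first return map has degree greater than one.

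\section{Problem statement and main results}

Fix a critical portrait $\Pc$.

\begin{dfn}[Polygons and portals]
The \emph{polygons} of $\Pc$ are the convex hulls of the components of $\bigcup\Pc$. A polygon may be a single chord. It is a \emph{portal} if it has a periodic vertex, and is \emph{proper} otherwise. Let $A$ be the union of the periodic orbits that meet portals. For $a\in A$, let $C_a$ be the portal with vertex $a$ if there is one, and let $C_a=\{a\}$ otherwise.
\end{dfn}

The polygons are pairwise disjoint, and $\si$ sends all vertices of a polygon to one point. In particular, a portal has exactly one periodic vertex.

\begin{dfn}[Root laminations]\label{d:root}
A proper lamination $\Mc$ is \emph{rooted at} $\Pc$ if the following holds.
\begin{enumerate}
\item[(R1)] All vertices of a proper polygon are $\sim_\Mc$-equivalent.
\item[(R2)] No two vertices of a portal are $\sim_\Mc$-equivalent.
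\item[(R3)] There are hyperbolic gaps $U_a\supset C_a$ of $\Mc$, $a\in A$, such that $\si(U_a)=U_{\si(a)}$, the period of $U_a$ is that of $a$, and $U_a$ contains no portal other than $C_a$.
\end{enumerate}
The q-lamination generated by such an $\Mc$ is a \emph{root lamination} of $\Pc$.
\end{dfn}

This is the notion treated in \cite[Sections 11 and 12]{BOT}, of which the introduction there gives an abridged form. Two points of wording need comment.

First, (R3) places the portal with vertex $\si^k(a)$ in the gap $\si^k(U_a)$. In \cite{BOT} this matching is written out in the definition of legal pairs and is used in the proof of uniqueness, but it is left tacit in the definition of root laminations. Example \ref{e:match} shows that uniqueness fails without it.

Second, \cite{BOT} also requires that no other polygon meet the interior of $U_a$, and prescribes the degree of $U_a$. This degree is the number of vertices of $C_a$. (The introduction of \cite{BOT} gives the number of chords, which is one too small, as the case $d=2$ shows.) We verify both properties when proving existence, and assume neither when proving uniqueness.

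Only the polygons enter our arguments, so they apply equally to the full critical collections of \cite{BOT}.

\section{Laminations}\label{s:lam}

These are the results that we quote.

\begin{thm}[{\cite[Theorem 3.2]{BMOV}}]\label{t:gap}
Let $G$ be a gap of an invariant lamination. The convex hull $\si(G)$ of the images of its vertices is a point, a leaf or a gap. In the last case $\si$, extended affinely over the edges, maps $\bd G$ onto $\bd\si(G)$ as a monotone map followed by a positively oriented covering.
\end{thm}

The degree of this covering is the \emph{degree} of $G$.

\begin{thm}[{\cite[Theorem 4.9]{BMOV}}]\label{t:proper}
If $\Mc$ is proper, then $\sim_\Mc$ is an invariant laminational equivalence relation. In particular, it is closed, its classes are finite and have pairwise disjoint convex hulls, and $\si$ maps every class onto a class.
\end{thm}

The hypothesis in \cite{BMOV} is that no critical leaf has a periodic endpoint, and that no two leaves with the same image share a periodic endpoint. It follows from ours because $\si$ is injective on periodic points.

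\begin{thm}[\cite{Kiw02}]\label{t:kiwi}
A gap of an invariant lamination with infinitely many vertices is eventually periodic.
\end{thm}

The next lemma recovers $\sim_\Mc$ from the chords compatible with $\Mc$.

\begin{lem}[Separation]\label{l:sep}
Let $\Mc$ be a proper lamination and let $x\ne y$ be points of $\uc$.
\begin{enumerate}
\item If $x\sim_\Mc y$, then a chord that crosses $\ol{xy}$ and has no endpoint in the class of $x$ is not compatible with $\Mc$.
\item If $x\not\sim_\Mc y$ and $E\subset\uc$ is countable, then $\ol{xy}$ crosses a chord that is compatible with $\Mc$ and has no endpoint in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A chain of leaves from $x$ to $y$ passes from one side of the chord to the other and avoids its endpoints. So one of these leaves crosses it.

(2) Suppose that there is no such chord. The quotient map $\varphi$ from $\uc$ to the compact metrizable space $\uc/{\sim_\Mc}$ extends continuously to $\bigcup\Mc$ as a constant on each leaf. Every leaf crossing $\ol{xy}$ has an endpoint in $E$. Hence $\varphi$ takes countably many values on the closed set $Z=\ol{xy}\cap\bigcup\Mc$.

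A component $(s,t)$ of $\ol{xy}\setminus Z$ lies in the interior of a gap $G$. On one side of $\ol{xy}$ all vertices of $G$ belong to $E$, for otherwise $G$ would contain the required chord. On that side $\bd G$ is a path from $s$ to $t$ on which $\varphi$ takes countably many values. A countable connected metric space is a point, so $\varphi(s)=\varphi(t)$.

Thus $\varphi|_Z$ extends by constants to a continuous map on $\ol{xy}$ with countable image. This map is constant too, so $x\sim_\Mc y$, a contradiction.
\end{proof}

\section{Pullbacks and cylinders}

The polygons cut the disk into $d$ \emph{regions}. Each region is bounded by circle arcs and critical chords, so its arcs have total length a positive multiple of $1/d$. Hence this length is exactly $1/d$, and the images of the arcs follow one another once around the circle.

Replace every $y\in\uc$ by two points $y^-$ and $y^+$, the first immediately before the second. The resulting set $X$ is cyclically ordered and is compact in the order topology. Let $\pi:X\to\uc$ forget the sign, and put $\si(y^\pm)=\si(y)^\pm$. Let $X_i$ be the union of the arcs $[u^+,v^-]$ over the circle arcs $(u,v)$ of the $i$-th region. The closed sets $X_1,\dots,X_d$ partition $X$. They are pairwise \emph{unlinked}, meaning that any two of them lie in disjoint arcs. Each map $\si:X_i\to X$ is a homeomorphism preserving the cyclic order. Denote its inverse by $\tau_i$.

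\begin{dfn}[Cylinders and fibers]
The \emph{itinerary} of $x\in X$ is the infinite word $w_0w_1\dots$ with $\si^k(x)\in X_{w_k}$ for all $k$. For a finite or infinite word $w$, the \emph{cylinder} $X_w$ consists of the points whose itineraries begin with $w$. Cylinders of infinite words are called \emph{fibers}. If $w$ has finite length $k$, then $X_w=\tau_w(X)$, where $\tau_w=\tau_{w_0}\circ\dots\circ\tau_{w_{k-1}}$.
\end{dfn}

A pair $e$ of distinct points \emph{separates} a set $Y$ if both open arcs between them meet $Y$. It is an \emph{edge} of $Y\subset X$ if it lies in $Y$ and does not separate $Y$. Its projection $\pi(e)$ is viewed as a chord, possibly degenerate. The edges of $X$ itself are the \emph{jumps} $e_y=\{y^-,y^+\}$. The definitions give three facts.
\begin{enumerate}
\item[(C1)] The map $\tau_i$ takes the edges of $X_w$ bijectively to those of $X_{iw}$.
\item[(C2)] Two cylinders are nested or unlinked. Hence edges of cylinders never cross, and no edge of a cylinder separates a fiber.
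\item[(C3)] The non-degenerate chords $\pi(\tau_i(e_y))$ are exactly the edges of the polygons. Hence, for finite $w$, only finitely many edges of $X_w$ have non-degenerate projections, and each such projection is mapped onto an edge of a polygon by some $\si^j$, $j\ge0$.
\end{enumerate}

\begin{lem}\label{l:periodic}
A fiber that contains a periodic point is finite, and all its points are periodic of the same period.
\end{lem}

\begin{proof}
Let $x\in X_w$ have period $n$. Then $f=\si^n$ is a bijection of $X_w$ that fixes $x$ and preserves the linear order starting at $x$. The $f$-orbit of any $y\in X_w$ is monotone, so its projection converges. A convergent orbit of the expanding map $\si^n$ is eventually constant. Since $f$ keeps signs and is injective on $X_w$, we get $f(y)=y$. Thus $X_w$ is finite. Exchanging $x$ and $y$ shows that their periods agree.
\end{proof}

\begin{dfn}[The lamination of the portrait]
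A chord is \emph{forbidden} if some $\si^j$, $j\ge0$, maps it onto an edge of a portal. Let $\lam=\lam_\Pc$ consist of all points of $\uc$ and all projections of edges of cylinders that are not forbidden.
\end{dfn}

\begin{lem}\label{l:L}
The family $\lam$ is a proper lamination. It contains the projections of all edges of fibers.
\end{lem}

\begin{proof}
Suppose that an edge $e$ of a fiber has a forbidden projection. Then some image of $e$ is a jump $e_a$, where $a$ is the periodic vertex of a portal. Images of fibers are fibers, but $a^-$ and $a^+$ lie in different sets $X_i$. This contradiction proves the second claim.

By (C2), leaves do not cross. To see that $\lam$ is closed, let distinct non-degenerate leaves $\pi(e^k)$ converge to a non-degenerate chord $\ell$, where $e^k$ is an edge of $X_{w^k}$. By (C3), the lengths of the words $w^k$ tend to infinity, so we may assume that they converge to an infinite word $w$. The endpoints of $\ell$ lie in $\pi(X_v)$ for every finite prefix $v$ of $w$, and hence in $\pi(X_w)$. No $e^k$ separates $X_w$, so $\ell$ does not separate $\pi(X_w)$. Therefore $\ell$ is the projection of an edge of this fiber, and $\ell\in\lam$.

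By (C1), images of leaves are leaves. Let $\pi(e)$ be a non-degenerate leaf, where $e$ is an edge of a cylinder. The $d$ chords $\pi(\tau_i(e))$ map onto it and are not forbidden, so they are leaves. They have no common endpoints, because for $x\in e$ the points $\tau_1(x),\dots,\tau_d(x)$ are distinct and have the same sign. By (C1), every leaf with a non-degenerate image belongs to such a family. Thus $\lam$ is invariant.

Finally, let a non-degenerate leaf have a periodic endpoint. If it came from a finite word, it would be forbidden by (C3). So it comes from a fiber, and Lemma \ref{l:periodic} shows that $\lam$ is proper.
\end{proof}

\begin{lem}\label{l:infinite}
If a fiber $X_w$ is infinite, then $w$ is eventually periodic.
\end{lem}

\begin{proof}
By (C2) and Lemma \ref{l:L}, the convex hull of $\pi(X_w)$ is a gap of $\lam$. By Theorem \ref{t:kiwi}, two of the fibers $\si^k(X_w)$ have the same infinite projection. They cannot be unlinked, so two shifts of $w$ coincide.
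\end{proof}

\section{Root laminations exist}\label{s:exist}

Fix $a\in A$ and put $a_k=\si^k(a)$. Let $N(a)$ be the set of those $i$ for which $\pi(X_i)$ meets $C_a$. The jumps at the vertices of $C_a$ other than $a$ cut $X=[a^+,a^-]$ into arcs $[u^+,v^-]$, where $u,v$ are consecutive vertices of $C_a$. (If $C_a=\{a\}$, there is one arc and $u=v=a$.) Each of these arcs contains exactly one set $X_i$ with $i\in N(a)$, and then
\begin{equation}\label{e:ends}
u^+=\tau_i(a_1^+),\qquad v^-=\tau_i(a_1^-).
\end{equation}

\begin{dfn}[Nested arcs]
A word $w$ is an \emph{$a$-word} if $w_k\in N(a_k)$ for each of its letters. For an $a$-word of finite length $k\ge0$, put
\[
I_w=[\tau_w(a_k^+),\,\tau_w(a_k^-)].
\]
The pairs $\tau_w(e_u)$, where $u\ne a_k$ is a vertex of $C_{a_k}$, are called \emph{bridges}. For an infinite $a$-word $w$, let $I_w$ be the intersection of the arcs $I_v$ over its finite prefixes $v$.
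\end{dfn}

By \eqref{e:ends}, removing from $I_w$ the open arcs under the bridges $\tau_w(e_u)$ leaves exactly the disjoint arcs $I_{wi}$, $i\in N(a_k)$. So the arcs are nested as in the construction of a Cantor set. For finite and infinite $w$ alike, $I_w$ contains $X_w$ and has its ends in $X_w$.

Let $V_a$ be the set of ends of the arcs $I_w$ over all infinite $a$-words. It contains the ends of $I_w$ for finite $a$-words as well. It is closed, since its complement consists of the open arcs under the bridges and the open arcs between the ends of $I_w$ for infinite $w$. It is uncountable, since $N(a_k)$ has more than one element for infinitely many $k$. Straight from the definition,
\begin{equation}\label{e:V}
V_a=\bigcup_{i\in N(a)}\tau_i(V_{a_1}).
\end{equation}

\begin{lem}\label{l:U}
The convex hull $U_a$ of $\pi(V_a)$ is a gap of $\lam$.
\end{lem}

\begin{proof}
Each complementary arc of $V_a$ is spanned by an edge of a fiber or by a bridge. A bridge $\tau_w(e_u)$ is an edge of $X_w$. Its projection is not forbidden, because $u$ is not periodic, while an edge of a portal collapses to a periodic point. Hence all edges of $U_a$ are leaves.

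Now let an edge $e$ of a cylinder separate $V_a$. We must show that $\pi(e)$ is forbidden. By (C2), $e$ crosses none of the pairs just considered, so $e\subset V_a$. Its two points have different itineraries, for otherwise they would be the ends of one arc $I_w$ and would not separate $V_a$.

Let $w$ be the longest common prefix of these itineraries, and let $k$ be its length. Every cylinder containing $e$ contains $X_w$. So $e$ is an edge of $X_w$, say $e=\tau_w(e_u)$. The points $u^-$ and $u^+$ lie in different sets $X_i$ with $i\in N(a_k)$, so $u$ is a vertex of $C_{a_k}$. Bridges do not separate $V_a$, and therefore $u=a_k$.

If none of $C_{a_0},\dots,C_{a_{k-1}}$ were a portal, \eqref{e:ends} would give $e=e_a$, which separates nothing. Let $C_{a_j}$ be the last portal among them. By \eqref{e:ends}, $\si^j(e)=\tau_{w_j}(e_{a_{j+1}})$, and this pair projects to an edge of $C_{a_j}$.
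\end{proof}

\begin{thm}\label{t:exist}
The lamination $\lam$ is rooted at $\Pc$. Moreover, no polygon other than $C_a$ meets the interior of $U_a$, and the degree of $U_a$ is the number of vertices of $C_a$.
\end{thm}

\begin{proof}
By (C3), the edges of proper polygons are leaves. This gives (R1).

By \eqref{e:ends} and \eqref{e:V}, $U_a$ contains $C_a$ and maps onto $U_{a_1}$ with the stated degree. Hence $U_a$ is hyperbolic. Also by \eqref{e:V}, it has infinitely many vertices between any two vertices of $C_a$. So (R2) follows from Lemma \ref{l:sep}(1).

The gap $U_a$ lies in the union of $C_a$ and the closed regions with numbers in $N(a)$. No other polygon meets the interior of this union. By (R2), edges of portals are not leaves, so a portal contained in $U_a$ would meet its interior. Thus $U_a$ contains no portal other than $C_a$.

Finally, suppose that $U_{a_k}=U_a$. Applying an iterate of $\si$, we may assume that $C_a$ is a portal. It lies in $U_{a_k}$, so $a_k=a$. Hence $U_a$ and $a$ have the same period, and (R3) holds.
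\end{proof}

\section{Root laminations are unique}

We first show that the fibers of $a$-words are small.

\begin{lem}\label{l:small}
For every infinite $a$-word $w$ the fiber $X_w$ is finite. For all but countably many such words, $\pi(X_w)$ is a point.
\end{lem}

\begin{proof}
If $X_w$ is infinite, then by Lemma \ref{l:infinite} we may shift $w$ and $a$ so that $w$ is periodic. Let $n$ be a common period of $w$ and $a$. Then $\si^n$ fixes the ends of $I_w$, contrary to Lemma \ref{l:periodic}. The second claim holds because the arcs $I_w\supset X_w$ are pairwise disjoint.
\end{proof}

Let $\Mc$ be any lamination rooted at $\Pc$. Consider
\begin{itemize}
\item the vertices of the polygons,
\item the classes of $\sim_\lam$ and of $\sim_\Mc$ with at least three points,
\item the sets $\pi(X_w)$ with at least two points, where $w$ is an infinite $a$-word for some $a\in A$.
\end{itemize}
There are countably many classes in the second item, since their convex hulls are disjoint and have positive area. By Lemma \ref{l:small}, the union $E$ of the grand orbits of all listed points is countable. Call a point \emph{generic} if it is outside $E$, and a chord \emph{generic} if its endpoints are distinct generic points. The two lifts of a generic point $p$ have the same itinerary, which we call the itinerary of $p$.

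In the next three lemmas $\Kc$ is either $\lam$ or $\Mc$, and $U_a$ denotes the gap of $\Kc$ given by (R3). By (R2), each edge of a portal $C_a$ passes through the interior of $U_a$. Lemma \ref{l:sep} now reads as follows:
\begin{equation}\label{e:crit}
x\not\sim_\Kc y\iff \ol{xy}\text{ crosses a generic chord compatible with }\Kc.
\end{equation}
So it suffices to show that $\lam$ and $\Mc$ are compatible with the same generic chords.

\begin{lem}\label{l:move}
Let $F\subset\uc$ be closed. Assume that each edge of $F$ is compatible with $\Kc$ or has $\sim_\Kc$-equivalent endpoints. If a generic chord $\ol{pq}$ with $p,q\in F$ is not compatible with $\Kc$, then it crosses a chord with $\sim_\Kc$-equivalent endpoints in $F$.
\end{lem}

\begin{proof}
Take a leaf $\ol{xy}$ crossing $\ol{pq}$. If $x$ lies in a component $(u,v)$ of $\uc\setminus F$, then $y\notin[u,v]$, so the leaf crosses $\ol{uv}$. Hence $u\sim_\Kc v$, and $x,u,v$ lie in one class. In particular, $u$ is not generic, so it lies on the same side of $\ol{pq}$ as $x$. Replace $x$ by $u$, and treat $y$ in the same way.
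\end{proof}

\begin{lem}\label{l:push}
A generic chord $\ol{pq}$ with both endpoints in one region is compatible with $\Kc$ if and only if its image is.
\end{lem}

\begin{proof}
If $\ol{pq}$ is compatible, then so is its image, by Theorem \ref{t:gap}. Suppose that it is not, and let $p,q\in F=\pi(X_i)$. The edges of $F$ are edges of polygons, so Lemma \ref{l:move} applies by (R1) and (R3). It gives equivalent points $x,y\in F$ that separate $p$ from $q$. On $F$ the map $\si$ preserves the cyclic order, except that it identifies the endpoints of each edge. So the equivalent points $\si(x),\si(y)$ separate $\si(p)$ from $\si(q)$. Now apply \eqref{e:crit}.
\end{proof}

\begin{lem}\label{l:vertices}
A generic point $p$ is a vertex of $U_a$ if and only if its itinerary is an $a$-word.
\end{lem}

\begin{proof}
Let $p\in U_a$. Since $\si(U_a)=U_{a_1}$, it is enough to show that $p$ lies in a region with number in $N(a)$. If it does not, then the chord $\ol{ap}\subset U_a$ crosses an edge of a polygon $C\ne C_a$. If $C=C_b$ is a portal, the crossing point is interior to $U_b$, so $U_a=U_b$, contrary to (R3). If $C$ is proper, the class of its vertices contains neither the generic point $p$ nor, as $\Kc$ is proper, the periodic point $a$. This contradicts Lemma \ref{l:sep}(1).

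For the converse, let $i\in N(a)$ and let $u,v$ be as in \eqref{e:ends}. Consider the path in $\bd U_a$ from $u$ to $v$, which is the whole boundary if $u=v$. It is not collapsed by $\si$: for $u\neq v$ it would then be a finite chain of critical leaves, contrary to (R2). Its ends have the same image, so by Theorem \ref{t:gap} it covers $\bd U_{a_1}$. Thus each generic vertex of $U_{a_1}$ is the image of a vertex of $U_a$ in the arc $(u,v)$. By the first paragraph, this vertex lies in the $i$-th region.

Every $U_{a_k}$ has generic vertices, so by induction $U_a$ meets $\pi(X_w)$ for every finite $a$-word $w$. By compactness, the same holds for infinite $a$-words. If such a word is the itinerary of a generic point $p$, then $\pi(X_w)=\{p\}$, and so $p\in U_a$.
\end{proof}

\begin{thm}\label{t:unique}
If $\Mc$ is rooted at $\Pc$, then $\sim_\Mc$ coincides with $\sim_\lam$.
\end{thm}

\begin{proof}
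Let $\ol{pq}$ be a generic chord.

\smallskip
(1) Suppose that $p$ and $q$ have different itineraries. We claim that $\ol{pq}$ is compatible with both laminations or with neither. By Lemma \ref{l:push}, we may assume that $p$ and $q$ lie in different regions. Then $\ol{pq}$ crosses an edge of a polygon. If the polygon is proper, $\ol{pq}$ is compatible with neither lamination, by \eqref{e:crit}. If it is a portal $C_a$, then $\ol{pq}$ meets the interior of $U_a$, so it is compatible with $\Kc$ exactly when $p,q\in U_a$. By Lemma \ref{l:vertices}, this condition is the same for $\Kc=\lam$ and $\Kc=\Mc$.

\smallskip
(2) If $p$ and $q$ have the same itinerary, then $\ol{pq}$ is compatible with $\lam$ by (C2). Together with (1), this shows that every generic chord compatible with $\Mc$ is compatible with $\lam$. By \eqref{e:crit},
\begin{equation}\label{e:half}
x\sim_\lam y\ \Longrightarrow\ x\sim_\Mc y.
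\end{equation}

\smallskip
(3) It remains to show that $\ol{pq}$ is compatible with $\Mc$ when $p$ and $q$ have the same itinerary $w$. If $X_w$ is finite, its edges give $p\sim_\lam q$, so $p\sim_\Mc q$. Since $p$ is generic, $\{p,q\}$ is a whole $\sim_\Mc$-class, and no leaf of $\Mc$ crosses $\ol{pq}$.

Let $X_w$ be infinite. By Lemmas \ref{l:infinite} and \ref{l:push}, we may assume that $w$ has a period $n$. Then $f=\si^n$ is a homeomorphism of $X_w$ preserving the cyclic order. By Lemma \ref{l:periodic}, it has no periodic points.

Suppose that $\ol{pq}$ is not compatible with $\Mc$. By \eqref{e:half}, Lemma \ref{l:move} applies to $F=\pi(X_w)$. It gives $x,y\in X_w$ whose projections are $\sim_\Mc$-equivalent and separate $p$ from $q$. Put
\[
J=[x,y]\cap X_w,\qquad J'=[y,x]\cap X_w.
\]
No positive iterate of $f$ maps $J$ or $J'$ into itself, since a monotone orbit would then converge to a periodic point.

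For $k\ge1$, the class of $\pi(f^k(x))$ differs from that of $\pi(x)$, as otherwise $x$ would have a finite orbit. Hence $f^k(x)$ and $f^k(y)$ lie in the same open arc between $x$ and $y$, and this arc contains $f^k(J)$ or $f^k(J')$. Consequently,
\[
f^k(J)\subset J'\setminus J\qquad\text{or}\qquad f^k(J')\subset J\setminus J'.
\]
If the first inclusion held for $k$ and the second for $m$, we would have $f^{k+m}(J)\subset J$. So, after exchanging $x$ and $y$ if necessary, the first holds for all $k\ge1$.

It follows that the arcs $[f^k(x),f^k(y)]$ are pairwise disjoint, so the lengths of their projections tend to zero. One of $p,q$, say $p$, lies in $\pi(J)$. The $\si^n$-orbits of $p$ and $\pi(x)$ are then asymptotic. Since $\si^n$ is expanding, they eventually coincide. But both lifts of $p$ lie in $X_w$, where $f$ is injective. Hence $\pi(x)=p$, a contradiction.

\smallskip
Thus $\lam$ and $\Mc$ are compatible with the same generic chords, and \eqref{e:crit} completes the proof.
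\end{proof}

Theorems \ref{t:exist} and \ref{t:unique} together prove the Main Theorem.

\section{Concluding remarks}

The following example explains the matching of gaps and portals in (R3). It is not used in the proof.

\begin{ex}\label{e:match}
Let $d=3$ and measure angles in units of $1/39$, so that $9\mapsto27\mapsto3\mapsto9$. Consider the portraits
\[
\Pc=\{\ol{9\;22},\ \ol{29\;3}\},\qquad \Pc'=\{\ol{9\;22},\ \ol{27\;1}\},
\]
and let $U'_9,U'_{27},U'_3$ be the gaps of $\lam_{\Pc'}$ from Lemma \ref{l:U}. For $\Pc'$, the points that stay forever in the region between the two chords form the fiber $\{3^-,9^-,27^-\}$. (By Lemma \ref{l:periodic}, only points of period three need to be checked.) Hence $3\in U'_{27}$ and $9\in U'_3$, and \eqref{e:V} gives $29\in U'_{27}$.

So the two portals of $\Pc$ lie in $U'_9$ and $U'_{27}$. These gaps belong to one cycle of period three, and each has degree two. The endpoints of each portal are not equivalent, since only one of them is periodic. The only defect of $\lam_{\Pc'}$, as a candidate for $\Pc$, is that the portal with vertex $3=\si^2(9)$ lies in $\si(U'_9)$ rather than in $\si^2(U'_9)$.

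Yet $\lam_\Pc$ and $\lam_{\Pc'}$ generate different q-laminations. Indeed, by Lemma \ref{l:sep}(1), the equivalence relation determines each uncountable gap up to countably many vertices. The image of the gap containing $\ol{9\;22}$ has degree two in $\lam_{\Pc'}$ and degree one in $\lam_\Pc$.
\end{ex}

\end{document}
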